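\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\complex}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\SG}{\mathfrak S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Tall partitions and the Foulkes conjecture]{Tall partitions,
the Omega process \\ and the Foulkes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
The Foulkes conjecture predicts that, for $r \ge m$, a Schur module
$S_\lambda$ occurs in $S_r(S_m)$ at least as often as in $S_m(S_r)$.
Only partitions with at most $m$ rows are at issue. For every $m$, we
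prove the inequality when $r=m+1$ and $\lambda_m \ge 3$, when $r=2m$
and $\lambda$ has exactly $m$ rows, and more generally when $r=km$ and
$\lambda_m \ge 2k-3$. The same method compares the spaces $S_m(S_{re})$
and $S_r(S_{me})$ studied by Abdesselam and Chipalkatti. For $r=m+1$ it
also applies to arbitrary outer Schur functors. In place of the
Foulkes--Howe map we use two other polarization maps, whose
symmetrization can be undone by Cayley's Omega process. The conjecture
for the remaining partitions stays open.}

\vspace{5mm}

\mbox{\small AMS subject classification (2020): 05E10, 13A50, 20G05.}

\section{Introduction}

The problem treated here belongs equally to representation theory, to the
combinatorics of symmetric functions and to the geometry of special loci of
forms. The proofs need only classical invariant theory and the
representations of $\mathfrak{sl}_2$ and $\mathfrak{gl}_3$.

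\subsection{The Foulkes conjecture and its analogue}
Let $V$ be a complex vector space, and write $S_r(S_m)$ for
$\mathrm{Sym}^r(\mathrm{Sym}^m\,V)$. Let $[M:\lambda]$ denote the
multiplicity of the Schur module $S_\lambda V$ in $M$, where
$\dim V$ is at least the number of rows of $\lambda$.
Foulkes~\cite{Foulkes} conjectured that
\[ [S_m(S_r):\lambda] \le [S_r(S_m):\lambda] \qquad
\text{for $r \ge m$ and all $\lambda$.} \]
Abdesselam and Chipalkatti~\cite{AC} asked whether a natural map
\begin{equation}
S_r(S_{me}) \lra S_m(S_{re}) \label{howemap}
\end{equation}
is surjective for $r \ge m$, and proved that it is when $m=2$. For $e=1$
this is the Foulkes--Howe map, which is not always surjective for
$r=m$ (see~\cite{MN,CIM}). What their question was designed to prove is the
inequality
\begin{equation}
[S_m(S_{re}):\lambda] \le [S_r(S_{me}):\lambda] \qquad (r \ge m),
\label{ineq}
\end{equation}
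a case of the generalized Foulkes conjecture of Doran~\cite{Doran} and
Vessenes~\cite{Vessenes}. No counterexample to (\ref{ineq}) is known.

For $e=1$, the inequality is known for $m \le 5$
(see~\cite{DS,McKay,CIM}), for $m=6$ (see~\cite{OAI6}), and for
$m+r \le 19$ (see~\cite{EPW}). Brion~\cite{Brion} proved it for $r \gg m$,
and it is now known for $r \ge m(m-1)$ (see~\cite{OAIq}). None of this
reaches the pairs $(m,m+1)$ or $(m,2m)$ once $m \ge 10$. For such pairs one
has results about special partitions: those with two rows (Hermite
reciprocity), those with a very long first row~\cite{Manivel}, and those
which are extremal in the dominance order~\cite{PW}. For two rows and
arbitrary $e$, (\ref{ineq}) is a recent theorem of Raicu, Sam, Weyman and
Yang~\cite{RSWY}.

\subsection{Tall partitions}
The left side of (\ref{ineq}) vanishes if $\lambda$ has more than $m$ rows.
Call $\lambda$ {\sl tall} if it has exactly $m$ rows. These partitions lie at
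the opposite end from Hermite reciprocity. For them we obtain the
following.

\begin{Theorem}[Main Theorem] \sl
Let $m \ge 2$ and $e \ge 1$, and let $\lambda$ be a partition of $mre$. The
inequality {\rm(\ref{ineq})} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $r=m+1$ and $\lambda_m \ge e+2$;
\item[(b)] $r=km$ with $k \ge 2$, and $\lambda_m \ge 2k-3$.
\end{enumerate}
\label{main}
\end{Theorem}

Thus the Foulkes conjecture for $(m,m+1)$ is reduced to partitions with
$\lambda_m \le 2$, and for $(m,2m)$ to partitions with $\lambda_m=0$. There
is no lower bound on $m$, and no condition on the differences
$\lambda_i-\lambda_{i+1}$. Each part follows from a stronger statement.

\begin{Theorem} \sl
Let $m \ge 2$ and $e \ge 1$. Let $\lambda$ be a partition of $m(m+1)e$ with
$m$ rows, not all equal, and assume $\lambda_m \ge e+2$. Then for every
partition $\rho$ of $m+1$,
\[ \sum_{\nu} \; [S_\nu(S_{(m+1)e}):\lambda] \; \le \;
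[S_\rho(S_{me}):\lambda], \]
where $\nu$ runs over the partitions obtained by removing a box from
$\rho$.
\label{consecutive}
\end{Theorem}

\begin{Theorem} \sl
Let $d \ge m \ge 2$ and $k \ge 2$. Let $Z$ be the variety of forms of degree
$kd$ which are $k$-th powers, in any number of variables. If
$\lambda_m \ge 2k-3$, then $S_\lambda V$ does not occur among the
equations of degree $m$ of $Z$. Consequently
\[ [S_m(S_{kd}):\lambda] \le [S_{km}(S_d):\lambda]. \]
\label{powers}
\end{Theorem}

\begin{Remark} \rm
For binary forms, $Z$ has no equations at all of degree $\le d$, by
\cite{RSWY}. Gangl, Guti\'errez and Szwej~\cite{GGS} identified the dual of
the map used there with a plethystic substitution. They proposed an
extension of it as an approach to the Foulkes conjecture when $m$ divides
$r$. Theorem~\ref{powers} carries out such an approach for the stated
partitions.
\end{Remark}

\begin{Remark} \rm
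These results fall short of the Foulkes conjecture. We do not settle it for
any new pair $(m,r)$, and we prove nothing new about the surjectivity of
(\ref{howemap}). Section~\ref{remaining} gives a sufficient condition for the
missing partitions, which we have not been able to verify.
\end{Remark}

\subsection{Examples}
B\"urgisser, Christandl and Ikenmeyer~\cite{BCI} proved Weintraub's
conjecture: if $b$ is even, then every partition of $mb$ into at most $m$
even parts occurs in $S_m(S_b)$. Together with the Main Theorem, this gives
an analogue in which the inner degree may be odd.

\begin{Corollary} \sl
Let $m \ge 2$, and let $\lambda$ have exactly $m$ parts, all even. If
$|\lambda|=2m^2$, then $S_\lambda V$ occurs in $S_{2m}(S_m)$. If $m$ is odd,
$|\lambda|=m(m+1)$ and $\lambda_m \ge 4$, then $S_\lambda V$ occurs in
$S_{m+1}(S_m)$. \qed
\end{Corollary}

\begin{Example} \rm
Theorem~\ref{consecutive} can be an equality. Take $m=3$, $e=1$ and
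$\lambda=(5,4,3)$. Multiply the inequality by the dimension of the Specht
module of $\rho$, and sum over $\rho$. The result is the inequality of Kostka
numbers
\[ 4\,K_{\lambda,(4,4,4)} \le K_{\lambda,(3,3,3,3)}, \]
and both sides are equal to $8$. Hence equality holds for every $\rho$.
\end{Example}

\subsection{The plan of the proof}
It is easy to pass injectively from $m$ long blocks of tensor factors to $r$
shorter ones, as long as the new blocks are kept in order. The difficulty is
that they must then be symmetrized, and the terms of the symmetrization may
cancel. The Omega process is injective on the component of a tall partition.
We arrange that a product of Omega operators annihilates all the unwanted
terms.

In the case $r=km$, the surviving terms are handled by a lemma of McKay. In
the case $r=m+1$ a single term survives, but it lies one step outside the
range where $\mathfrak{sl}_2$ theory gives injectivity. The following
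proposition identifies the kernel at that step. Here $t_0,\dots,t_m$ are
vector variables, and $D_{ij}=t_i \cdot \partial/\partial t_j$ is the usual
polarization operator.

\begin{Proposition}[Key Proposition] \sl
Let $m \ge 2$, $e \ge 1$ and $w=me-2$. Let $W(t_1,\dots,t_m)$ be a
polynomial which is homogeneous of degree $w$ in each $t_i$. Assume that
\[ D_{0j}^{\,e-1} \prod_{\substack{1 \le i \le m \\ i \ne j}}
D_{0i}^{\,e} \; W = 0 \qquad \text{for $j=1,\dots,m$.} \]
Then $D_{ij}W=0$ for all distinct $i,j \in \{1,\dots,m\}$.
\label{key}
\end{Proposition}

\section{Preliminaries}

The base field is $\complex$. We use~\cite{FH} for standard representation
theory. The multiplicities in question do not depend on $\dim V$, provided
that it is at least the number of rows of $\lambda$. Hence we assume
$\dim V=m$ from now until the end of Section~\ref{sec.powers}.

\subsection{Polynomials in vector variables}
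A vector variable is a point $t_i=(t_{i1},\dots,t_{im})$ of $V^*$, and
$\partial_i$ is the corresponding vector of partial derivatives. Let
$\cP(w^p)$ be the space of polynomials in $p$ vector variables which are
homogeneous of degree $w$ in each. As a module for $\SG_p \times GL(V)$,
\begin{equation}
\cP(w^p) = (S_w)^{\otimes p} =
\bigoplus_{\nu \vdash p} \; [\nu] \otimes S_\nu(S_w),
\label{schurweyl}
\end{equation}
where $[\nu]$ is the Specht module. In particular, $S_p(S_w)$ is the space of
symmetric elements. A subscript $\lambda$ denotes the $S_\lambda V$-isotypic
component.

The operators $D_{ij}=\sum_l t_{il}\,\partial/\partial t_{jl}$ commute with
$GL(V)$, and satisfy the commutation relations of matrix units. By the Cauchy
formula,
\begin{equation}
\complex[t_1,\dots,t_m] = \bigoplus_\lambda \;
S_\lambda V \otimes S_\lambda \complex^m,
\label{cauchy}
\end{equation}
and the $D_{ij}$ with $1 \le i,j \le m$ act on the second factor as
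$\mathfrak{gl}_m$. We give polynomial rings the Fischer inner product, for
which multiplication by a coordinate is adjoint to differentiation by it.

\subsection{Three injectivity statements}

\begin{Lemma} \sl
Let $i \ne j$. The operator $D_{ij}^{\,n}$ is injective on polynomials of
degree $q$ in $t_i$ and $p$ in $t_j$, provided $p \ge q+n$. The polynomials
may involve further variables.
\label{sl2}
\end{Lemma}
\demo The operators $D_{ij}$ and $D_{ji}$ generate a copy of
$\mathfrak{sl}_2$ which acts locally finitely, with $D_{ij}$ as raising
operator. Our polynomials have weight $-(p-q)$. Hence $D_{ij}^{\,p-q}$ is
injective on them, and $n \le p-q$. \qed

\smallskip

A form $Q \in S_n V^*$ defines a constant coefficient operator
$Q(\partial_i)$. The next statement is the core of McKay's propagation
theorem~\cite{McKay}. The proof is that of Ikenmeyer~\cite{Ik}.

\begin{Lemma} \sl
Let $T \in \cP(w^m)$ and $w-n \ge m-1$. Assume that
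$Q(\partial_1) \cdots Q(\partial_m)\,T=0$ whenever $Q$ is a product of $n$
linear forms. Then $T=0$.
\label{mckay}
\end{Lemma}
\demo Regard the $n$ linear factors of $Q$ as new vector variables. If $t_0$
is one of them, it contributes the operator $D_{01} \cdots D_{0m}$. This is
applied to a polynomial which is independent of $t_0$, and has degree at
least $w-n+1 \ge m$ in each of $t_1,\dots,t_m$. Before any of its $m$ factors
is applied, the degree in $t_0$ is at most $m-1$. Thus each factor is
injective by Lemma~\ref{sl2}. \qed

\smallskip

Cayley's operator is
\[ \Omega = \det(\partial_1,\dots,\partial_m). \]

\begin{Lemma} \sl
If $\lambda_m \ge c$, then $\Omega^c$ maps
$\complex[t_1,\dots,t_m]_\lambda$ injectively into the isotypic component of
the partition $(\lambda_1-c,\dots,\lambda_m-c)$.
\label{cayley}
\end{Lemma}
\demo It is enough to take $c=1$. The assertion about the target follows from
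$SL(V)$-equivariance and degree. Let $\Delta=\det(t_1,\dots,t_m)$.
Multiplication by $\Delta$ maps the component of
$(\lambda_1-1,\dots,\lambda_m-1)$ injectively into that of $\lambda$, and by
(\ref{cauchy}) these have equal dimensions. Hence any $F$ in the latter is
of the form $\Delta\,G$. Since $\Omega$ is adjoint to $\Delta$, we have
$\langle \Omega F,G \rangle = \langle F,F \rangle$. \qed

\section{The consecutive case} \label{sec.consecutive}

In this section we deduce Theorem~\ref{consecutive} and part (a) of the Main
Theorem from the Key Proposition. Write
\[ b=(m+1)e, \qquad d=me. \]

\subsection{The map}
For $T(t_1,\dots,t_m) \in \cP(b^m)$, define
\[ u(T) = D_{01}^{\,e} D_{02}^{\,e} \cdots D_{0m}^{\,e}\,T . \]
This is a polynomial of degree $d$ in each of $t_0,\dots,t_m$. The map $u$ is
equivariant for $\SG_m \times GL(V)$, so it extends to a map of
$\SG_{m+1} \times GL(V)$-modules
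\[ \Psi: \; \mathrm{Ind}_{\SG_m}^{\SG_{m+1}} \, \cP(b^m) \lra
\cP(d^{\,m+1}). \]
Explicitly, let $\tau_j$ interchange $t_0$ and $t_j$, with $\tau_0=1$. An
element of the source is a tuple $(T_0,\dots,T_m)$ of elements of
$\cP(b^m)$, and
\[ \Psi(T_0,\dots,T_m) = \sum_{j=0}^m \; \tau_j \, u(T_j). \]

\subsection{Isolating one term}
For $1 \le j \le m$, let $\Omega_j$ be the determinant obtained from $\Omega$
by replacing $\partial_j$ with $\partial_0$. For $i \ne j$ we have
$[\partial_j,D_{ji}]=\partial_i$, and a determinant with a repeated column is
zero. This gives the following relations, for distinct
$i,j \in \{1,\dots,m\}$:
\begin{align}
[\Omega,D_{0j}]&=0, & [\Omega,D_{ji}]&=0, & [\Omega,D_{j0}]&=\Omega_j,
\label{comm1} \\
[\Omega_j,D_{j0}]&=0, & [\Omega_j,D_{0i}]&=0, & [\Omega_j,D_{0j}]&=\Omega.
\label{comm2}
\end{align}

\begin{Lemma} \sl
We have $\;\Omega^{e+1} \, \Psi(T_0,\dots,T_m) =
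D_{01}^{\,e} \cdots D_{0m}^{\,e} \; \Omega^{e+1} \, T_0$.
\label{isolate}
\end{Lemma}
\demo By (\ref{comm1}), the term $j=0$ gives the right-hand side. For
$j \ge 1$,
\[ \tau_j\,u(T_j) = \Big( \prod_{i \ne 0,j} D_{ji}^{\,e} \Big) \,
D_{j0}^{\,e} \, F, \]
where $F=\tau_j T_j$ is independent of $t_j$. The product in parentheses
commutes with $\Omega$, so it suffices to show that
$\Omega^{e+1} D_{j0}^{\,e} F=0$.

If $G$ is any polynomial independent of $t_j$, then $\Omega\,G=0$. Hence, by
(\ref{comm1}) and (\ref{comm2}),
\[ \Omega \, D_{j0}^{\,n} \, G = n \, D_{j0}^{\,n-1} \, \Omega_j \, G, \]
and $\Omega_j\,G$ is again independent of $t_j$. Therefore
$\Omega^{e} D_{j0}^{\,e} F = e! \; \Omega_j^{\,e} F$, and one more
application of $\Omega$ gives zero. \qed

\subsection{Proof of Theorem~\ref{consecutive}}
We claim that $\Psi$ is injective on the $\lambda$-isotypic component.
Suppose that $T_0,\dots,T_m \in \cP(b^m)_\lambda$ and
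$\Psi(T_0,\dots,T_m)=0$. The kernel of $\Psi$ is stable under $\SG_{m+1}$,
which permutes the $m+1$ summands transitively. So it is enough to prove
that $T_0=0$.

Let $U=\Omega^{e+1} T_0$. By Lemma~\ref{isolate},
\[ D_{01}^{\,e} \cdots D_{0m}^{\,e} \, U = 0. \]
Apply $\Omega_j$ to this identity. Since $U$ is independent of $t_0$, we have
$\Omega_j U=0$. The relations (\ref{comm1}) and (\ref{comm2}) then give
\[ e \; D_{0j}^{\,e-1} \prod_{i \ne 0,j} D_{0i}^{\,e} \; \Omega\,U = 0
\qquad (1 \le j \le m). \]
The polynomial $W=\Omega\,U=\Omega^{e+2} T_0$ has degree $b-e-2=me-2$ in each
variable. Hence the Key Proposition shows that it is annihilated by
$\mathfrak{sl}_m$.

On the other hand, by Lemma~\ref{cayley}, $W$ lies in the summand
$S_\mu V \otimes S_\mu \complex^m$ of (\ref{cauchy}), where
$\mu_i=\lambda_i-e-2$. As the $\mu_i$ are not all equal,
$S_\mu \complex^m$ has no nonzero $\mathfrak{sl}_m$-invariant. Thus $W=0$.
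Lemma~\ref{cayley} now gives $T_0=0$, which proves the claim.

Finally, compare the multiplicities of $[\rho] \otimes S_\lambda V$ in the
source and the target of $\Psi$. By (\ref{schurweyl}) and the branching rule,
they are the two sides of the inequality in the theorem. \qed

\subsection{Proof of the Main Theorem, part (a)}
We may assume that $\lambda$ has exactly $m$ rows. If they are not all equal,
take $\rho=(m+1)$ in Theorem~\ref{consecutive}.

It remains to treat $\lambda=(b^m)$. By (\ref{cauchy}), the space
$\cP(b^m)_\lambda$ is spanned by $\det(t_1,\dots,t_m)^b$. Hence the left side
of (\ref{ineq}) is $0$ for odd $b$, and $1$ for even $b$. Assume that $b$ is
even, and consider the nonzero $SL(V)$-invariant
\[ Y = \prod_{j=0}^m \det(t_0,\dots,\widehat{t_j},\dots,t_m)^e \; \in \;
\cP(d^{\,m+1})_\lambda . \]
The transposition of $t_i$ and $t_{i+1}$ exchanges two of the determinants,
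and changes the sign of the other $m-1$. Since $(m-1)e \equiv b \pmod 2$, it
fixes $Y$. Thus $Y$ is symmetric, and the right side of (\ref{ineq}) is at
least $1$. \qed

\section{The proof of the Key Proposition}

The hypothesis is symmetric in the indices $1,\dots,m$, so it suffices to
prove that $D_{12}W=0$. Define
\[ A = \prod_{i=3}^m D_{0i}^{\,e}, \qquad
B = D_{01}^{\,e-1} D_{02}^{\,e-1}, \qquad
v=A\,W, \qquad v'=B\,v. \]
(If $m=2$, then $A=1$.) The degree of $v'$ in $t_0$ is
$(m-2)e+2(e-1)=w$. The operators $D_{0i}$ commute with each other, so the
hypotheses for $j=2$ and $j=1$ say that
\begin{equation}
D_{01}\,v' = D_{02}\,v' = 0.
\label{top}
\end{equation}

\subsection{Two injective maps}
The operator $A$ is injective on polynomials which are independent of $t_0$
and have degree $w$ in each of $t_3,\dots,t_m$. The operator $B$ is injective
on polynomials of degrees $((m-2)e,\,w,\,w)$ in $(t_0,t_1,t_2)$. Indeed, in
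both cases each power $D_{0i}^{\,n}$ acts on a polynomial of degree $w$ in
$t_i$, and produces one of degree at most $w$ in $t_0$. Hence
Lemma~\ref{sl2} applies.

\subsection{The action of $\mathfrak{gl}_3$}
Let $\mathfrak g \simeq \mathfrak{gl}_3$ be the span of the $D_{ij}$ with
$i,j \in \{0,1,2\}$. The polynomial ring is a direct sum of
finite-dimensional irreducible $\mathfrak g$-modules. The weight of a
homogeneous polynomial is the triple of its degrees in $t_0,t_1,t_2$.

Let $M$ be the $\mathfrak g$-module generated by $v'$. Apply the
Poincar\'e--Birkhoff--Witt theorem, with $D_{01}$ and $D_{02}$ placed on the
right. By (\ref{top}), $M$ is obtained from $v'$ by applying the other seven
operators $D_{ij}$, and none of these raises the degree in $t_0$. Thus the
first entry of every weight of $M$ is at most $w$. The weights of a
finite-dimensional module are stable under permutations, hence
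\begin{equation}
\text{every entry of every weight of $M$ is at most $w$.}
\label{weights}
\end{equation}

Now decompose $v=\sum_\kappa v_\kappa$ into $\mathfrak g$-isotypic components.
Each $v_\kappa$ has the weight $((m-2)e,w,w)$ of $v$. Suppose that
$v_\kappa \ne 0$. Then $B\,v_\kappa \ne 0$, and this is the $\kappa$-component
of $v'$. Therefore the irreducible module of type $\kappa$ occurs in $M$. By
(\ref{weights}) it has no weight with an entry $w+1$. But $D_{12}\,v_\kappa$ has
degree $w+1$ in $t_1$, so it must vanish.

It follows that $D_{12}\,v=0$. Since $D_{12}$ commutes with $A$, we get
$A\,(D_{12}W)=0$. The polynomial $D_{12}W$ is independent of $t_0$ and has
degree $w$ in $t_3,\dots,t_m$. Hence $D_{12}W=0$. \qed

\smallskip

This completes the proofs of Theorem~\ref{consecutive} and of part (a) of the
Main Theorem.

\section{Powers of forms} \label{sec.powers}

We now prove Theorem~\ref{powers}. Part (b) of the Main Theorem is the
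special case $d=me$.

\subsection{The map}
For $T \in \cP(w^p)$ and forms $F_1,\dots,F_p \in S_w V^*$, let
\[ T[F_1,\dots,F_p] = F_1(\partial_1) \cdots F_p(\partial_p)\,T \; \in
\complex . \]
This identifies $S_p(S_w)$ with the polynomials $F \mapsto T[F,\dots,F]$ of
degree $p$ on $S_w V^*$.

Let $T \in S_m(S_{kd})$. In this section we write $T$ in vector variables
$s_1,\dots,s_m$. The symbols $\partial_1,\dots,\partial_m$ and $\Omega$ in
the formulae below refer to these variables. Introduce new variables
$t_1,\dots,t_{km}$, and define
\begin{equation}
\Phi(T) = \sum_\gamma \; \prod_{p=1}^{km} \;
(t_p \cdot \partial_{\gamma(p)})^d \; T \;\; \in \; S_{km}(S_d).
\label{phi}
\end{equation}
The sum is over the functions $\gamma:\{1,\dots,km\} \to \{1,\dots,m\}$ whose
fibres all have $k$ elements. For $H \in S_d V^*$, the value
$\Phi(T)[H,\dots,H]$ is a fixed positive multiple of $T[H^k,\dots,H^k]$. Hence
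the kernel of $\Phi$ is the space of equations of degree $m$ of $Z$. The map
$\Phi$ is functorial in $V$, so our assumption $\dim V=m$ is harmless. We
must show that $\Phi$ is injective on the $\lambda$-isotypic component.

\subsection{Layers}
Divide $\{1,\dots,km\}$ into $k$ consecutive layers $L_1,\dots,L_k$, each of
size $m$. Let $\Omega_{(l)}$ be Cayley's operator in the variables $t_p$ with
$p \in L_l$. The $\partial_i$ commute with each other and with the $t_p$,
hence for $n \ge 1$,
\[ \Omega_{(l)} \prod_{p \in L_l} (t_p \cdot \partial_{\gamma(p)})^n
= n^m \, \det(\partial_{\gamma(p)})_{p \in L_l} \;
\prod_{p \in L_l} (t_p \cdot \partial_{\gamma(p)})^{n-1}. \]
The determinant on the right is zero unless $\gamma$ is bijective on $L_l$. In
that case it equals $\sgn(\gamma|_{L_l})\,\Omega$.

Apply the operator
\[ \Theta = \Omega_{(1)} \; \Omega_{(2)}^2 \cdots \Omega_{(k-1)}^2 \]
to (\ref{phi}). Only those $\gamma$ survive which are bijective on each of
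$L_1,\dots,L_{k-1}$. Since the fibres have $k$ elements, such a $\gamma$ is
also bijective on $L_k$. We obtain
\begin{equation}
\Theta \, \Phi(T) = c \sum_\gamma \; \sgn(\gamma|_{L_1}) \,
\prod_{p=1}^{km} (t_p \cdot \partial_{\gamma(p)})^{d_p} \; T',
\qquad T'=\Omega^{2k-3}\,T.
\label{layers}
\end{equation}
Here $c>0$, and $\gamma$ ranges over the $k$-tuples of bijections
$L_l \to \{1,\dots,m\}$. The exponent $d_p$ is $d-1$ on $L_1$, it is $d$ on
$L_k$, and it is $d-2$ on the remaining layers. Since $2k-3$ is odd, $T'$ is
antisymmetric in $s_1,\dots,s_m$.

\subsection{Proof of Theorem~\ref{powers}}
Suppose that $T \in S_m(S_{kd})_\lambda$ and $\Phi(T)=0$. The right side of
(\ref{layers}) is then zero. It is multilinear in the powers $t_p^{\,d_p}$,
and such powers span $S_{d_p}V^*$. Hence it remains zero if each
$t_p^{\,d_p}$ is replaced by an arbitrary form of degree $d_p$.

On $L_1$, substitute arbitrary forms $F_1,\dots,F_m$ of degree $d-1$. On each
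layer $L_l$ with $l \ge 2$, substitute a single form $H_l$ in all $m$ places.
Let $Q=H_2 \cdots H_k$. By the antisymmetry of $T'$, all the $(m!)^k$ terms
are now equal, and so
\[ T'[F_1 Q,\dots,F_m Q]=0. \]
As the $F_i$ are arbitrary,
\[ Q(\partial_1) \cdots Q(\partial_m)\,T'=0. \]
Every product of $n=(k-2)(d-2)+d$ linear forms can be written as
$H_2 \cdots H_k$. The degree of $T'$ in each variable is $n+d-1$, and
$d-1 \ge m-1$. Thus $T'=0$ by Lemma~\ref{mckay}. Since
$\lambda_m \ge 2k-3$, Lemma~\ref{cayley} gives $T=0$. \qed

\smallskip

The proof of the Main Theorem is now complete.

\section{The remaining partitions} \label{remaining}

To prove the Foulkes conjecture for $r=m+1$ or $r=km$, one does not need the
maps above to be injective on every component. It is enough that they be
injective on the kernel of the Foulkes--Howe map.

Let $e=1$, and let $V$ be arbitrary. The transpose of (\ref{howemap}) is, up
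to a scalar, the map
\[ h: S_m(S_r) \lra S_r(S_m), \qquad
h(T)(t_1,\dots,t_r)=T[P,\dots,P], \quad P=t_1 \cdots t_r . \]
Its kernel consists of the equations of degree $m$ of the variety of products
of $r$ linear forms. Define a second map $g: S_m(S_r) \to S_r(S_m)$ as
follows. If $r=m+1$, let $g(T)=\Psi(T,\dots,T)$. If $r=km$, let $g=\Phi$, with
$d=m$.

\begin{Proposition} \sl
The kernel of $h+g\,\pi$ is $\ker h \cap \ker g$, where $\pi$ is the
orthogonal projection onto $\ker h$. Hence the Foulkes inequality holds at
every $\lambda$ which does not occur in $\ker h \cap \ker g$.
\end{Proposition}
\demo The adjoint of $h$ sends $Y$ to the polynomial
$(s_1,\dots,s_m) \mapsto Y[f,\dots,f]$, where $f=s_1 \cdots s_m$. Let
$T \in \ker h$. If $r=km$, then $g(T)[f,\dots,f]$ is a multiple of
$T[f^k,\dots,f^k]$, which is zero. If $r=m+1$, then it is a multiple of the
pairing of $f$ with the polynomial
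\[ t_0 \longmapsto T[t_0 f,\dots,t_0 f], \]
which is again zero. In both cases $g(\ker h)$ is orthogonal to the image of
$h$.

Therefore $h(T)+g(\pi T)=0$ implies $h(T)=0$ and $g(\pi T)=0$. Then
$\pi T=T$, so $T \in \ker h \cap \ker g$. The reverse inclusion is clear.
Finally, $\pi$ is $GL(V)$-equivariant, because $\ker h$ and its orthogonal
complement are submodules. \qed

\smallskip

For instance, the Foulkes conjecture for $(m,2m)$ would follow if no nonzero
polynomial of degree $m$ vanished both on the squares of forms of degree $m$
and on the products of $2m$ linear forms. By Theorem~\ref{powers}, no such
polynomial has a tall type. We do not know how to exclude the other types.

\section{A note on the origins of the method}

Lemma~\ref{cayley} is a consequence of the classical identities of Cayley and
Capelli. Successive $\mathfrak{sl}_2$ shifts, as in Lemmata~\ref{sl2}
and~\ref{mckay}, were brought to the Foulkes conjecture by
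McKay~\cite{McKay} and Ikenmeyer~\cite{Ik}. They are also the main tool
in~\cite{OAIq}. The invariant $Y$ of Section~\ref{sec.consecutive} appears in
the work of B\"urgisser and Ikenmeyer~\cite{BI}.

The closest precedent we know for the use of full columns is the tableau
lifting theorem of Ikenmeyer and Kandasamy~\cite{IK}. They add full columns
to a tableau in order to extend functions from the orbit of a power sum to
its closure, and Section~\ref{sec.powers} is in the same spirit. The features
particular to the present argument are the small number of columns which it
needs, and the Key Proposition, which makes the consecutive case accessible.

\end{document}
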